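\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Jj}{\mathcal J}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ak}{\overline K}
\newcommand{\aM}{\overline M}
\newcommand{\aX}{\overline X}
\newcommand{\Hker}{\ensuremath{\mathbf H_{\mathrm{Ker}}}}
\newcommand{\Hmon}{\ensuremath{\mathbf H_{\mathrm{Mon}}}}
\newcommand{\Hcor}{\ensuremath{\mathbf H_{\mathrm{Cor}}}}

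\title{Kernel comparison for integrated Volterra processes down to $H=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lognormal Volterra models of turbulent dissipation and of rough volatility are used with a Hurst parameter $H$ close to zero, where the known weak kernel comparison bound blows up. We prove comparison estimates in total variation whose constants do not depend on $H$. They hold up to and including the limiting Gaussian multiplicative chaos, in the whole subcritical range $\gamma^2<2$ of the intermittency parameter. For the integrated variance, the error is bounded by a weighted $L^1$ distance between the kernels. The weight is optimal, equals $1$ for $\gamma^2<\frac12$, and changes form at $\gamma^2=\frac12$ and $\gamma^2=\frac23$. For the rough Bergomi log-price with leverage we find the optimal exponent, which changes form at $\gamma^2=1$. We deduce a time-stepping scheme and a Markovian approximation that converge uniformly in $H$.
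\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion and $\widehat W$ an independent scalar one. Given a kernel $K(t,u)\in\RR^m$, $0\le u<t\le1$, and a correlation $\rho(t)\in\RR^m$ with $|\rho|<1$, we consider the integrated Volterra processes
\begin{equation}\label{eq:model}
\begin{gathered}
M_t=\int_0^tv_s\,ds,\qquad X_t=-\tfrac12M_t+\int_0^t\sqrt{v_s}\,dB_s,\\
v_t=e^{V_t-q(t)/2},\qquad V_t=\int_0^tK(t,u)\cdot dW_u,\qquad q(t)=\EE[V_t^2],
\end{gathered}
\end{equation}
where $dB=\rho\cdot dW+\hat\rho\,d\widehat W$ and $\hat\rho=\sqrt{1-|\rho|^2}$. The main example has $m=1$, a constant $\rho$, and
\[
K(t,u)=K_H(t-u),\qquad K_H(r)=\gamma\,r^{H-\frac12}.
\]
Then $X$ is the log-price of the rough Bergomi model \cite{BFG}. In turbulence, $v$ models the energy dissipation along a fluid trajectory, and $\gamma^2$ is the intermittency parameter \cite{Let}.

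Multifractal behaviour appears as $H\to0$. For $\gamma^2<2$, the measure $v_t\,dt$ tends to a Gaussian multiplicative chaos, and the skew of the price disappears. This was shown by Forde, Fukasawa, Gerhold and Smith \cite{FFGS}; see also \cite{HN}.

\subsection*{Motivation for the approximation problem}

To simulate \eqref{eq:model} one replaces $K$ by a simpler kernel $\ak$. This may be a step function, a sum of exponentials, or one of
\begin{equation}\label{eq:smooth}
\ak(r)=K_H(r+\tau),\qquad \ak(r)=K_H(r\vee\tau).
\end{equation}
Bossy, Mart\'inez and Maurer \cite{BMM} bounded the resulting weak error, for smooth test functions, in terms of $\|K-\ak\|_{L^1}+\|K^2-\ak^2\|_{L^1}$. Their constant grows like $\exp(C\|K\|_{L^2}^2)$, so for \eqref{eq:smooth} the bound has the form $e^{C/H}\tau^{2H}$. Both factors degenerate in the limit $H\to0$, which is one of the motivations of their work.

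For time discretisation, the weak rate $(3H+\frac12)\wedge1$ is known in several Gaussian models at fixed $H$ \cite{Gas,FSW,AK}; see also \cite{BJP}. These results rely on moments of $v_t$, and $\EE[v_t^p]$ diverges as $H\to0$ for every $p>1$. Even the limiting mass $M_1$ has no moment of order $2/\gamma^2$. An $L^1$ kernel bound is known for the rough Heston model, through its affine structure \cite{BB2}. Weak convergence of Ornstein--Uhlenbeck approximations of multifractal measures is the subject of the recent talk \cite{Mau}; we have not been able to compare our results with its precise statements.

We ask how accurately a kernel determines the law of \eqref{eq:model}, uniformly in $H$.

\subsection*{Main results}

We answer this question for every $\gamma^2<2$. Each model is normalised by its own variance $q$, so that $\EE[v_t]=1$. For monotone convolution kernels, not necessarily square integrable, Theorem \ref{thm:M} states that
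\[
\tv(M_1,\aM_1)\le C\int_0^1|K-\ak|(r)\,\Psi_\gamma(r)\,dr,
\]
with an explicit weight $\Psi_\gamma$ and a constant independent of $H$. For $\gamma^2<\frac12$ the right-hand side is just $C\|K-\ak\|_{L^1}$. The bound is attained. The worst error over $H$ of either approximation \eqref{eq:smooth} has exactly the following order:
\[
\begin{array}{c|ccccc}
\gamma^2&(0,\frac12)&\frac12&(\frac12,\frac23)&\frac23&(\frac23,2)\\[2pt]\hline
\rule{0pt}{15pt}\tv&\tau^{\frac12}&\tau^{\frac12}|\log\tau|&\tau^{1-\gamma^2}&\tau^{\frac13}|\log\tau|^{-\frac12}&\tau^{(2-\gamma^2)^2/(8\gamma^2)}|\log\tau|^{-\frac32}
\end{array}
\]

Theorem \ref{thm:X} treats the finite-dimensional laws of $X$, with leverage and for general kernels. It shows that an approximation should preserve the \emph{effective correlation}
\[
\ell(t)=\rho(t)\,\EE[\sqrt{v_t}]=\rho(t)\,e^{-q(t)/8}
\]
rather than $\rho$. If it does, changing the kernel at lags below $\tau$ costs $O(\tau^\theta)$ for every $\theta<\theta_*$, where
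\begin{equation}\label{eq:thetastar}
\theta_*=\frac12-\frac{3\gamma^2}8\quad\text{if }\gamma^2\le1,\qquad
\theta_*=\frac{(2-\gamma^2)^2}{8\gamma^2}\quad\text{if }1\le\gamma^2<2.
\end{equation}
This exponent is optimal for the class of kernels considered. Corollary \ref{cor} gives a scheme with $N$ steps and error $O(N^{-\theta})$ uniformly in $H$. The usual scheme with exact Gaussian samples is not uniformly convergent at all. We also show that the rough Bergomi model reaches its $H=0$ limit at the exact rate $H$.

\subsection*{Method of proof}

\paragraph{Interpolation and large masses.}
We differentiate along a segment of kernels, following Kahane \cite{Kah}. Robert and Vargas \cite{RoV} combined such an interpolation with fractional moments of small intervals to prove convergence in law of regularised chaos. Here we remove all derivatives from the test function by Gaussian integration by parts. This produces negative powers of $M_1$, which offset the large masses responsible for the missing moments.

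\paragraph{Two-point estimates.}
For $M_1$, the problem reduces to the maximum of a Brownian motion with drift $\frac32-\gamma^{-2}$. The threshold $\gamma^2=\frac23$ is known as the pre-freezing transition \cite{Fyo,Won}. Its logarithmic corrections appear for branching Brownian motion in \cite{CP}, and the reduction to a Brownian motion is familiar from fusion estimates in Liouville theory \cite{BW}. We need an estimate that is uniform over a class of kernels containing all the $K_H$ and their approximations.

\paragraph{Leverage.}
For $X$ we use an interpolation formula in which the diagonal term cancels when $\ell$ is kept fixed. Pathwise bounds then give a constant that is polynomial in $\sup q$. Summing over dyadic cutoffs removes this dependence at the cost of a logarithm.

\subsection*{Plan of the paper}

Section \ref{sec:pre} recalls what we use from the theory of multiplicative chaos. Section \ref{sec:main} states the hypotheses and results. Section \ref{sec:tools} develops the tools, and Sections \ref{sec:M}--\ref{sec:sharp} prove the three theorems. Three computations are deferred to Appendix \ref{app}.

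\subsection*{Notations}

$\bullet$ We write $\sigma_t=\sqrt{v_t}$, $\Cc(s,t)=\EE[V_sV_t]$, $M(f)=\int_0^1f(t)v_t\,dt$ and $M(I)=M(\ind_I)$. A bar marks the objects built from $(\ak,\bar\rho)$. Kernels are extended by zero, and $K(t,u)=K(t-u)$ for convolution kernels.

$\bullet$ We set $\tv(U,U')=\sup_{\|\phi\|_\infty\le1}|\EE\phi(U)-\EE\phi(U')|$. The supremum may be restricted to $\phi\in C_c^\infty$, so $\tv$ is lower semicontinuous under convergence in law.

$\bullet$ The norm $\|\cdot\|_p$ is that of $L^p(\PP)$. We denote by $G$ a standard Gaussian variable and by $S$ a Brownian motion, both independent of everything else. We set $S^\mu_u=S_u+\mu u$. A dot denotes the derivative in an interpolation parameter $\lambda$.

$\bullet$ The constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $\gamma$, on the constants $A,\rho_0$ of the hypotheses, and on fixed exponents and dates.

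\section{Preamble on Gaussian multiplicative chaos}\label{sec:pre}

Throughout, $0<\gamma^2<2$. In this section $V$ is any measurable centred Gaussian process on $[0,1]$ with bounded covariance $\Cc$.

Let $V=(1-\lambda)V^0+\lambda V^1$, with $(V^0,V^1)$ jointly Gaussian. Then $\dot v_t=v_t(\dot V_t-\EE[\dot V_tV_t])$. For $\psi\in C_b^2(\RR_+)$, Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
\frac d{d\lambda}\EE[\psi(M_1)]=\iint_{s<t}\dot\Cc(s,t)\,\EE[v_sv_t\psi''(M_1)]\,ds\,dt .
\end{equation}
For $K_H$ with small $H$, the expectation $\EE[v_sv_t]$ is of order $|t-s|^{-\gamma^2}$. Bounding $\psi''$ by its supremum therefore gives nothing uniform when $\gamma^2\ge1$. We shall see that it already gives the wrong order when $\gamma^2\ge\frac23$.

We use two classical facts.

\emph{Kahane's inequality} \cite{Kah}, \cite[Theorem 2.1]{RhV}. If $\Cc\le\Cc'$ pointwise, $f\ge0$ is bounded and $F$ is convex on $(0,\infty)$, then
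\[
\EE F(M(f))\le\EE F(M'(f)).
\]
This form follows from the one for finite sums by sampling independent uniform points and approximating $F$ from below by Lipschitz convex functions.

\emph{The reference chaos} \cite{BM}, \cite[Section 2]{RhV}. Let $\mathcal M_\gamma$ be the chaos on $[0,1]$ with covariance $\gamma^2\log(1/|t-s|)$. It is the $L^1$ limit, as $\epsilon\to0$, of a martingale of exponentials of Gaussian processes. Their covariances exceed $\gamma^2\log(1/(|t-s|\vee\epsilon))$ by an amount in $[0,\gamma^2]$. The total mass $\Omega$ of $\mathcal M_\gamma$ satisfies $\EE[\Omega^p]<\infty$ for all $p\in(-\infty,2/\gamma^2)$. By Jensen's inequality, $\mathcal M_\gamma$ may be used on the larger side of Kahane's inequality.

\begin{lemma}\label{lem:mom}
Assume that $\Cc$ is bounded and $\Cc(s,t)\le\gamma^2\log(1/|t-s|)+A$. Let $I\subset[0,1]$ be an interval. For $p<0$ or $1\le p<2/\gamma^2$,
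\begin{equation}\label{eq:mom}
\EE[M(I)^p]\lesssim|I|^{\,p-p(p-1)\gamma^2/2}.
\end{equation}
For $1\le k\le3$ and bounded $f\ge0$,
\begin{equation}\label{eq:half}
\Big\|\int_If(t)\,e^{V_t/2-q(t)/8}\,dt\Big\|_k\lesssim|I|^{\frac12-(k-1)\gamma^2/8}\,\|f\|_{L^2(I)}.
\end{equation}
\end{lemma}

\begin{proof}
On $I^2$ we have $\Cc(s,t)\le a+\gamma^2\log(|I|/|t-s|)$, where $a=A+\gamma^2\log(1/|I|)$. Kahane's inequality compares $M(I)$ with $|I|e^{\sqrt aG-a/2}\Omega$, which gives \eqref{eq:mom}.

The same comparison for $V/2$ reduces \eqref{eq:half} to $\|\mathcal M_{\gamma/2}(f)\|_3\lesssim\|f\|_{L^2(0,1)}$. Put $T(s,t)=\sqrt{f(s)f(t)}\,|t-s|^{-\gamma^2/4}$. The third moment is at most
\[
\iiint T(r,s)T(s,t)T(t,r)\,dr\,ds\,dt\le\|T\|_{L^2}^3 .
\]
Since $\gamma^2/2<1$, Young's inequality gives $\|T\|_{L^2}\lesssim\|f\|_{L^2}$.
\end{proof}

\section{Main results}\label{sec:main}

Fix $A\ge1$ and $\rho_0<1$. All kernels and correlations are Borel functions.

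\begin{hyp}[Subcritical kernel, \Hker]
For all $0\le u<t\le1$ and $0<\delta\le t$,
\[
|K(t,u)|\le A(t-u)^{-1/2},\qquad\int_0^{t-\delta}|K(t,u)|^2du\le\gamma^2\log(1/\delta)+A .
\]
\end{hyp}

\begin{hyp}[Monotone kernel, \Hmon]
The kernel is a scalar, non-negative, non-increasing convolution kernel. Moreover $\int_0^1K\ge1/A$, and $\int_a^bK^2\le\gamma^2\log(b/a)+A$ for all $0<a<b\le1$.
\end{hyp}

\begin{hyp}[Correlation, \Hcor]
We have $|\rho|\le\rho_0$. Either $q(t)<\infty$ for all $t$, or $\rho=0$. In the latter case we set $\ell=0$.
\end{hyp}

The first two conditions define convex sets of kernels, and \Hmon{} implies \Hker{} with a larger $A$. The kernels $K_H$, $0\le H<\frac12$, and \eqref{eq:smooth} with $\tau\le1$ satisfy both, with $A$ depending only on $\gamma$. Under \Hker, splitting the integral at $u=s-(t-s)$ gives
\begin{equation}\label{eq:cov}
\int_0^s|K(s,u)|\,|K(t,u)|\,du\le\gamma^2\log\frac1{t-s}+C,\qquad s<t .
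\end{equation}
Thus Lemma \ref{lem:mom} applies to every bounded kernel satisfying \Hker.

When $q$ takes infinite values, $M$ is defined by approximation. Let bounded kernels $K^n$ satisfy \Hker{} and converge pointwise to $K$. By dominated convergence, their integral operators converge strongly in $L^2$ and their covariances converge almost everywhere. The covariances are square integrable by \eqref{eq:cov}, and the total masses are uniformly integrable by \eqref{eq:mom}. Under these conditions, Shamov's approximation theorem \cite[Section 1.3]{Sha} states that $M^n_t$ converges in $L^1$ to the mass $M_t$ of the chaos associated with $K$, whatever the sequence. In this case we set $X_t=-\frac12M_t+\widehat W_{M_t}$, which is the multifractal random walk with its martingale drift.

Define the weight
\[
\Psi_\gamma(r)=\begin{cases}
1,&\gamma^2<\frac12,\\
\log(e/r),&\gamma^2=\frac12,\\
r^{\frac12-\gamma^2},&\frac12<\gamma^2<\frac23,\\
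r^{-\frac16}\log^{-\frac12}(e/r),&\gamma^2=\frac23,\\
r^{\frac{(2-\gamma^2)^2}{8\gamma^2}-\frac12}\log^{-\frac32}(e/r),&\frac23<\gamma^2<2.
\end{cases}
\]

\begin{theorem}[Comparison of integrated variances]\label{thm:M}
If $K$ and $\ak$ satisfy \Hmon, then
\[
\tv(M_1,\aM_1)\le C\int_0^1|K-\ak|(r)\,\Psi_\gamma(r)\,dr,
\]
where $C$ depends only on $\gamma$ and $A$.
\end{theorem}

For the log-price we use the norm
\[
[K]_\theta=\sup_{t\le1}\Big(\int_0^t(t-u)^{2\theta}|K(t,u)|^2du\Big)^{1/2}.
\]
The usual strong error estimates involve $\theta=0$.

\begin{theorem}[Comparison of log-prices]\label{thm:X}
Let $(K,\rho)$ and $(\ak,\bar\rho)$ satisfy \Hker{} and \Hcor. Let $0<\theta<\theta_*$, with $\theta_*$ as in \eqref{eq:thetastar}, and put
\[
\Ee=[K-\ak]_\theta+\|\ell-\bar\ell\|_{L^2(0,1)}^{\beta},\qquad\beta=1\wedge\frac{8\theta}{\gamma^2}.
\]
Then, for any dates $0<t_1<\dots<t_k=1$,
\[
\tv\big((X_{t_1},\dots,X_{t_k}),(\aX_{t_1},\dots,\aX_{t_k})\big)\le C\,\Ee\log^2(e+1/\Ee),
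\]
where $C$ depends only on $\gamma,A,\rho_0,\theta$ and the dates.
\end{theorem}

We write $M^H,X^H$ for the processes with kernel $K_H$. For $H>0$ the correlation is a constant $\rho\in[-\rho_0,\rho_0]$, and for $H=0$ it is zero.

\begin{theorem}[Optimality]\label{thm:sharp}~
\begin{enumerate}
\item[(i)] For either approximation \eqref{eq:smooth} and $0<\tau\le\frac18$,
\[
\sup_{0\le H<1/2}\tv(M^H_1,\aM^H_1)\asymp\tv(M^0_1,\aM^0_1)\asymp\sqrt\tau\,\Psi_\gamma(\tau).
\]
The same holds for $X_1$ when $\rho=\bar\rho=0$.
\item[(ii)] As $H\to0$, $\ \tv(M_1^H,M_1^0)\asymp\tv(X_1^H,X_1^0)\asymp H$.
\item[(iii)] Let $m=2$, $A=2$, $\rho_0>0$ and $k=1$. The bound of Theorem \ref{thm:X} fails if $\theta>\theta_*$, even when $\ell=\bar\ell$. It also fails if $\beta$ is replaced by a number larger than $1\wedge(8\theta_*/\gamma^2)$, even when $K=\ak$.
\end{enumerate}
\end{theorem}

To an approximation $0\le\ak\le K_H$ we attach the damped correlation
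\begin{equation}\label{eq:damp}
\bar\rho(t)=\rho\,e^{-(q(t)-\bar q(t))/8},
\end{equation}
with $\bar\rho=0$ if $H=0$. Then $\bar\ell=\ell$ and $|\bar\rho|\le\rho_0$.

\begin{corollary}[Schemes that are uniform in $H$]\label{cor}
The following statements hold with the correlation \eqref{eq:damp}, and with constants independent of $H\in[0,\frac12)$.
\begin{enumerate}
\item[(i)] Let $I_i=[\frac iN,\frac{i+1}N)$. For $(t,u)\in I_i\times I_j$, set $\ak(t,u)=K_H(\frac{i-j+1}N)\ind_{j<i}$. Then $\tv(X_1^H,\aX_1)\le CN^{-\theta}$ for every $\theta<\theta_*$.
\item[(ii)] For $0<\epsilon\le\frac12$ there is a sum $\ak$ of at most $C\log^2(1/\epsilon)$ exponentials, with positive weights, such that $\tv(M_1^H,\aM_1)+\tv(X_1^H,\aX_1)\le\epsilon$.
\end{enumerate}
\end{corollary}

\begin{remark}~
\begin{enumerate}
\item[(i)] \textbf{On the time-stepping scheme.} In Corollary \ref{cor}(i), $\bar v$ is constant on each $I_i$. The scheme uses only the increments of $(W,B)$ over the cells. These are independent Gaussian pairs with covariances $\int_{I_i}\bar\rho$, so a path costs $O(N\log N)$ operations by fast Fourier transform. In contrast, consider the left-point scheme with exact samples of $V$. For fixed $N$ and $i\ge1$, $v_{i/N}\to0$ in probability as $H\to0$. Its output therefore tends in law to $B_{1/N}-\frac1{2N}$.
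\item[(ii)] \textbf{On the range of $\gamma$.} For $\gamma^2\ge2$ the reference chaos vanishes \cite{Kah}. By Kahane's inequality on intervals $[\epsilon,1]$, the masses associated with $K_0(\cdot\vee\tau)$ then tend to $0$ in probability. Being positive, they are not Cauchy in total variation.
\item[(iii)] \textbf{On the scope.} Unlike \cite{BMM}, we treat only exponential coefficients, and we exclude $|\rho|=1$. We do not claim that the logarithm in Theorem \ref{thm:X} is necessary. The rates are optimal as uniform rates; for a fixed $H>0$ they can be improved.
\end{enumerate}
\end{remark}

\section{Preliminary tools: two-point estimates and interpolation with leverage}\label{sec:tools}

\subsection{Two-point estimates}

For $\mu\in\RR$ and $x\ge0$, put
\[
\Pp_\mu(x)=(1+x)^{-\kappa}e^{-\mu_+^2x/2},
\]
where $\kappa=0$, $\frac12$ or $\frac32$ according as $\mu<0$, $\mu=0$ or $\mu>0$. The next lemma is classical; a proof is given in Appendix \ref{app:BM}.

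\begin{lemma}\label{lem:BM}
Uniformly in $x\ge0$:
\begin{enumerate}
\item[(i)] if $0\le\mu<\alpha$, then $\EE\exp(-\alpha\max_{[0,x]}S^\mu)\lesssim\Pp_\mu(x)$;
\item[(ii)] if $\mu\in\RR$ and $c>0$, then $\EE\exp\big(-c\int_0^xe^{S^\mu_u}du-ce^{S^\mu_x}\big)\gtrsim\Pp_\mu(x)$.
\end{enumerate}
\end{lemma}

With $\mu=\frac32-\gamma^{-2}$ and $b=\gamma^2(1-\mu_+^2/2)$, define
\begin{equation}\label{eq:w}
w(\delta)=\delta^{-\gamma^2}\Pp_\mu\big(\gamma^2\log(1/\delta)\big)\asymp\delta^{-b}\log^{-\kappa}(e/\delta).
\end{equation}
For $\gamma^2\ge\frac23$ we have $1-b=(2-\gamma^2)^2/(8\gamma^2)$. Hence $0<b<1$ in all cases, and $b>\frac12$ exactly when $\gamma^2>\frac12$. In that case $\Psi_\gamma(r)\asymp\sqrt r\,w(r)$.

\begin{proposition}\label{prop:upper}
There is $\alpha=\alpha(\gamma)\in[0,1)$ such that, for every bounded $K$ satisfying \Hmon{} and all $0<s<t\le1$,
\[
F(s,t):=\EE\Big[v_sv_t\Big(\int_0^1r\,v_r\,dr\Big)^{-2}\Big]\lesssim s^{-\alpha}\,w(t-s).
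\]
\end{proposition}

\begin{proof}
Put $Q(x,y)=\int_x^yK^2$. For $r<r'$ we have $\Cc(r,r')=\int_0^rK(u)K(u+r'-r)\,du$. Monotonicity and $K(u)\lesssim u^{-1/2}$ give
\begin{equation}\label{eq:Q}
Q(r'-r,r')\le\Cc(r,r')\le Q(r'-r,r')+C .
\end{equation}
Let $\delta=t-s$. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
F(s,t)=e^{\Cc(s,t)}\,\EE\Big[\Big(\int_0^1r\,e^{\Cc(r,s)+\Cc(r,t)}v_r\,dr\Big)^{-2}\Big].
\end{equation}
Since $\Cc\ge0$, \eqref{eq:mom} on $[\frac12,1]$ yields $F\lesssim e^{\Cc(s,t)}$. If $\gamma^2<\frac23$, this proves the claim with $\alpha=0$. If $\delta\ge s$, it gives $F\lesssim1\lesssim w(\delta)$. We now assume $\gamma^2\ge\frac23$ and $\delta<s$. Then $0\le\mu<1$ and
\[
b-\mu=\gamma^2(1-\mu)(1-\mu/2)>0 .
\]
Fix $\alpha\in(\mu,b)$.

\paragraph{1. Reduction to a random walk.}
Let $n=\lfloor\log(s/\delta)\rfloor$. For $0\le j\le n$ put
\[
\epsilon_j=se^{-j},\qquad J_j=[s-\epsilon_j/4,\,s-\epsilon_j/8],\qquad q_j=Q(\epsilon_j,s).
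\]
Then $q_0=0$ and $0\le q_{j+1}-q_j\le C$. From \eqref{eq:Q} and \Hmon{} we obtain
\[
\Cc(s,t)\le q_n+C,\qquad\Cc(r,s)\wedge\Cc(r,t)\ge q_j-C\quad\text{for }r\in J_j,
\]
where the second bound uses $t-r\le2\epsilon_j$. For $r\in J_j$ and $r<r'\le s$, we also have
\[
\Cc(r,r')\le q_j+\gamma^2\log\frac{\epsilon_j}{r'-r}+C .
\]
If $r'\in J_k$ with $k>j$, then $r'-r\ge(\frac18-\frac1{4e})\epsilon_j$, so the logarithm is bounded.

Let $J_*=[\frac34,1]$ if $s\le\frac12$, and $J_*=[\frac18,\frac14]$ otherwise. This interval is at distance at least $\frac18$ from every $J_j$. On $J_*\cup\bigcup_jJ_j$, the covariance $\Cc$ is thus dominated by that of the sum of the following independent terms:
\begin{itemize}
\item a constant multiple of $G$;
\item the process equal to $S_{q_j}$ on $J_j$ and to $0$ on $J_*$;
\item on each interval $J$, a separate field with covariance $\gamma^2\log(|J|/|r-r'|)$.
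\end{itemize}
Restrict the integral in \eqref{eq:CM} to these intervals and apply Kahane's inequality. With independent copies $\Omega_*,\Omega_j$ of $\Omega$,
\[
F(s,t)\lesssim e^{q_n}\,\EE\Big[\Big(\Omega_*+s^2\sum_{j=0}^na_j\Omega_j\Big)^{-2}\Big],\qquad a_j=e^{S_{q_j}+\frac32q_j-j}.
\]
We use $(x+y)^{-2}\le x^{\alpha-2}y^{-\alpha}$, and Jensen's inequality in the form
\[
\Big(\sum a_j\Omega_j\Big)^{-\alpha}\le\Big(\sum a_j\Big)^{-\alpha-1}\sum a_j\Omega_j^{-\alpha}.
\]
By independence, $F(s,t)\lesssim s^{-2\alpha}e^{q_n}\,\EE[(\sum a_j)^{-\alpha}]$.

\paragraph{2. Uniformity in the kernel.}
Let $D=n-q_n/\gamma^2$. It measures the variance that $K$ lacks in comparison with $K_0$. By \Hmon, $D\ge-C$ and $j-q_j/\gamma^2\le D+C$ for all $j\le n$. Hence $a_j\gtrsim e^{-D}\exp(S^\mu_{q_j})$.

The Brownian bridges between the times $q_j$ have bounded duration, so
\[
\EE\big[\exp(\max\nolimits_{[0,q_n]}S^\mu)\,\big|\,S_{q_0},\dots,S_{q_n}\big]\lesssim\sum_j\exp(S^\mu_{q_j}).
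\]
The conditional Jensen inequality and Lemma \ref{lem:BM}(i) now give
\[
F(s,t)\lesssim s^{-2\alpha}e^{q_n+\alpha D}\Pp_\mu(q_n)=s^{-2\alpha}e^{bn}\,e^{-(b-\alpha)D}(1+q_n)^{-\kappa}.
\]
We have $b>\alpha$ and $1+n\lesssim(1+q_n)(1+|D|)$. Therefore $F\lesssim s^{-2\alpha}e^{bn}(1+n)^{-\kappa}\lesssim s^{-2\alpha}w(\delta/s)$. Finally, $\log(e/\delta)\le\log(es/\delta)\log(e/s)$, so
\[
w(\delta/s)\lesssim s^b\log^\kappa(e/s)\,w(\delta)\lesssim s^\alpha w(\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Let $0<\tau\le\frac18$ and $\Lambda(r,r')=\gamma^2\log(1/(|r-r'|\vee\tau))$. Assume
\begin{equation}\label{eq:two}
0\le\Cc\le\Lambda+A\ \text{ on }[0,1]^2,\qquad\Cc\ge\Lambda-A\ \text{ on }[\tfrac18,1]^2 .
\end{equation}
Let $a\in\{\frac12,1\}$, $\mu_a=a+\frac12-\gamma^{-2}$, $s\in[\frac14,\frac12]$, and $t=s+\delta$ with $\tau\le\delta\le2\tau$. Then
\[
\EE[v_s^a\,v_t\,e^{-M_1}]\gtrsim\delta^{-a(a+1)\gamma^2/2}\,\Pp_{\mu_a}\big(\gamma^2\log(1/\delta)\big).
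\]
If $a=1$ and $\gamma^2<1$, this holds for all $\delta\in[\tau,\frac14]$.
\end{proposition}

\begin{proof}
By the Cameron--Martin formula, the left-hand side equals
\[
e^{a(a-1)q(s)/2+a\Cc(s,t)}\,\EE[e^{-M(f)}],\qquad f(r)=e^{a\Cc(r,s)+\Cc(r,t)} .
\]
The prefactor is at least $c\,\delta^{-a(a+1)\gamma^2/2}$. Put
\[
T(r)=\Big(\gamma^2\log\frac1{8(|r-s|\vee2\delta)}-A\Big)_+,\qquad x=T(s)=\gamma^2\log(1/\delta)+O(1).
\]
Then $\Cc(r,r')\ge T(r)\wedge T(r')$ for all $r,r'$. Indeed, $T$ vanishes on $[0,\frac18]$, and elsewhere we use \eqref{eq:two} with $|r-r'|\le2(|r-s|\vee|r'-s|)$. By Kahane's inequality,
\[
\EE[e^{-M(f)}]\ge\EE\exp\Big(-\int_0^1f(r)\,e^{S_{T(r)}-T(r)/2}\,dr\Big).
\]
For $|r-s|\ge2\delta$ we have $f(r)\lesssim e^{(1+a)T(r)}$. On $\{|r-s|\le2\delta\}$ we have $T=x$, and the integral of $f$ is $O(\delta^{1-(1+a)\gamma^2})$. When $\delta\le2\tau$, this follows from $\Cc\le\gamma^2\log(1/\tau)+A$. When $\gamma^2<1$, it follows from the integrability of the singularities at $s$ and $t$.

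The change of variables $u=T(r)$ now bounds the integral in the exponential by
\[
C\Big(1+\int_0^xe^{S^{\mu_a}_u}du+e^{S^{\mu_a}_x}\Big).
\]
We conclude with Lemma \ref{lem:BM}(ii).
\end{proof}

\subsection{An interpolation formula with leverage}

For a bounded deterministic function $f$, let
\[
Y(f)=\int_0^1f(t)\,dY_t,\qquad dY_t=-\tfrac12v_t\,dt+\tfrac12\sigma_t\,dB_t .
\]
This is the derivative of $X_1$ when $V$ is shifted in the direction $f$. We also set $L_s(t)=\rho(s)\cdot K(t,s)$.

\begin{proposition}\label{prop:interp}
Let $K$ and $\ell$ be bounded and affine in $\lambda\in[0,1]$, and assume that $\rho=\ell e^{q/8}$ satisfies $|\rho|\le\rho_0$. Put
\[
Z_t=\int_0^t\dot\Cc(s,t)\,dY_s+\int_0^t\Gamma(t,s)\,\sigma_s\,ds,\qquad\Gamma(t,s)=e^{q(s)/8}\,\partial_\lambda\big(\ell(s)\cdot K(t,s)\big).
\]
For $\phi\in C_b^\infty$, the map $\lambda\mapsto\EE\phi(X_1)$ is absolutely continuous, with derivative
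\begin{equation}\label{eq:lev}
\frac12\int_0^1\EE\Big[Z_t\,v_t\,(\phi'''-\phi'')(X_1)+Z_t\,\sigma_t\,Y(L_t)\,\phi'''(X_1)\Big]dt .
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:interp}. The derivative $\dot q$ of the variance does not appear in \eqref{eq:lev}. This is why our bounds contain no term in $\|K^2-\ak^2\|_{L^1}$.

\subsection{Two estimates for cut kernels}

We say that $K$ is \emph{cut at level} $n\ge1$ if it satisfies \Hker{} and vanishes for $t-u\le2^{-n}$. Then $q\le Cn$, and $\|v_t\|_k\le e^{Cn}$ for each fixed $k$.

\begin{lemma}\label{lem:self}
Let $K$ be cut at level $n$ and let $f$ be bounded and deterministic. Set $\xi(f)=|\int_0^1f\sigma\,dB|/M(f^2)^{1/2}$, with $0/0=0$. Then
\[
\PP(\xi(f)>x)\le e^{Cn-x^2/5}\qquad\text{for all }x>0.
\]
The same holds with $B$ replaced by a coordinate of $W$.
\end{lemma}

\begin{proof}
We may assume $x\ge1$ and $\|f\|_{L^2}=1$. Then $\EE M(f^2)=1$, and $\EE[M(f^2)^{-1}]\le e^{\sup q}$ by Jensen's inequality. So $M(f^2)\in[e^{-x^2},e^{x^2}]$ outside an event of probability at most $e^{Cn-x^2}$. Cover this range by $O(x^2)$ intervals $[y,2y]$. Since $M(f^2)$ is the quadratic variation of the stochastic integral, the exponential martingale inequality gives
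\[
\PP\Big(\Big|\int_0^1 f\sigma\,dB\Big|>x\sqrt y,\ M(f^2)\le2y\Big)\le2e^{-x^2/4}.
\]
Summing over the intervals proves the lemma.
\end{proof}

Set
\[
p_*=\tfrac32\wedge\big(\tfrac12+\gamma^{-2}\big),\qquad\nu_\delta=\delta^{1-(p_*-1)\gamma^2/2},\qquad R_t=\Big(\int_t^1|K(r,t)|^2v_r\,dr\Big)^{1/2}.
\]
Then $1<p_*<2/\gamma^2$ and $\nu_\delta^{p_*}=\delta^{1+\theta_*}$. By \eqref{eq:mom}, $\|M(I)\|_{p_*}\lesssim\nu_{|I|}$.

\begin{lemma}\label{lem:scale}
Let $\theta'<\theta_*$. There is $k=k(\gamma,\theta')$ with the following property. If $K$ is cut at level $n$, $I\subset[0,1]$ is an interval of length $\delta$, and $\Theta,U$ are non-negative random variables, then
\[
\EE\Big[\Theta\,U\,M_1^{-1/2}\int_I\sigma_t(\sigma_t+R_t)\,dt\Big]\lesssim\sqrt n\ \delta^{1+\theta'}\,\|\Theta\|_k\,\frac{\|U\|_{2p_*}}{\sqrt{\nu_\delta}} .
\]
\end{lemma}

\begin{proof}
Let $\widetilde M=M(I)+\int_IR_t^2\,dt$. By \Hker,
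\[
\widetilde M\le M(I)+A^2\int_{2^{-n}}^1M\big((I+r)\cap[0,1]\big)\frac{dr}r,\qquad\text{so}\qquad\|\widetilde M\|_{p_*}\lesssim n\,\nu_\delta .
\]
Choose $p\in(1,p_*)$ with $(1+\theta_*)p/p_*\ge1+\theta'$. We have $p-1\le\frac12$ and $M(I)\le M_1$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:gain}
M_1^{-1/2}\int_I\sigma_t(\sigma_t+R_t)\,dt\le2\Big(\frac{M(I)}{M_1}\Big)^{1/2}\widetilde M^{1/2}\le2M_1^{1-p}M(I)^{p-1}\widetilde M^{1/2}.
\end{equation}
Apply H\"older's inequality to $U$, $M(I)^{p-1}$ and $\widetilde M^{1/2}$ with exponents $2p_*$, $p_*/(p-1)$ and $2p_*$. Their reciprocals sum to $p/p_*<1$. This leaves a finite exponent for $\Theta M_1^{1-p}$, and the negative moments of $M_1$ are bounded by \eqref{eq:mom}. The expectation is thus at most $C\sqrt n\,\|\Theta\|_k\|U\|_{2p_*}\nu_\delta^{p-1/2}$. Finally, $\nu_\delta^p\le\delta^{1+\theta'}$.
\end{proof}

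\section{Proof of Theorem \ref{thm:M}}\label{sec:M}

We may assume that both kernels are bounded. Indeed, for large $N$ the kernels $K\wedge N$ and $\ak\wedge N$ satisfy \Hmon{} with constant $2A$. Their difference is at most $|K-\ak|$ in absolute value, and $\tv$ is lower semicontinuous.

Let $K_\lambda=(1-\lambda)\ak+\lambda K$ and $\Delta K=K-\ak$. We apply \eqref{eq:interp} with $\psi\in C_c^\infty$ and $\|\psi\|_\infty\le1$.

\subsubsection*{Removing the derivatives of the test function}

Let $z=W_1$ and $h(t)=\EE[zV_t]=\int_0^tK_\lambda$. The function $h$ is concave, so $ct\le h(t)\le C$. Write $V=V^\perp+zh$ with $V^\perp$ independent of $z$. Then $\partial_zv_t=h(t)v_t$ and $\partial_zM(h^j)=M(h^{j+1})\le CM(h^j)$. Two integrations by parts in $z$ give
\[
\EE[v_sv_t\psi''(M_1)]=\EE\big[\psi(M_1)\,\mathcal T^2(v_sv_t)\big],\qquad\mathcal TU=(z-\partial_z)\frac U{M(h)} .
\]
Moreover $|\mathcal T^2(v_sv_t)|\lesssim(1+z^2)\,v_sv_t\,M(h)^{-2}$, and $1+z^2\le e^z+e^{-z}$. Weighting by $e^{\pm z-1/2}$ shifts $V$ by the bounded function $\pm h$. Hence, by Proposition \ref{prop:upper},
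\[
|\EE[v_sv_t\psi''(M_1)]|\lesssim F(s,t)\lesssim s^{-\alpha}w(t-s).
\]

\subsubsection*{From covariances to kernels}

We have
\begin{equation}\label{eq:Cdot}
\dot\Cc(s,s+\delta)=\int_0^s\big\{\Delta K(u)K_\lambda(u+\delta)+K_\lambda(u)\Delta K(u+\delta)\big\}du .
\end{equation}
Since $K_\lambda(u)\lesssim u^{-1/2}$, it follows that $|\dot\Cc(s,s+\delta)|\lesssim\int_0^1|\Delta K(r)|\,|r-\delta|^{-1/2}dr$. As $\alpha<1$, \eqref{eq:interp} yields
\[
|\EE\psi(M_1)-\EE\psi(\aM_1)|\lesssim\int_0^1|\Delta K(r)|\int_0^1\frac{w(\delta)}{|r-\delta|^{1/2}}\,d\delta\,dr .
\]
By \eqref{eq:w}, the range $\delta\le2r$ contributes $O(\sqrt r\,w(r))$ to the inner integral. The remaining range contributes $O(\int_r^1w(\delta)\delta^{-1/2}d\delta)$. Both are $O(\Psi_\gamma(r))$, which ends the proof. \qed

\section{Proof of Theorem \ref{thm:X}}\label{sec:X}

We first treat the single date $t_1=1$.

\subsection{Kernels cut at a common level}\label{sec:cut}

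We show that if $K$ and $\ak$ are cut at level $n$, then
\begin{equation}\label{eq:cut}
\tv(X_1,\aX_1)\lesssim n^2\,\Ee .
\end{equation}
Let $\ell^*(t)$ be whichever of $\ell(t)$ and $\bar\ell(t)$ has the smaller norm. We move along three segments:
\[
(K,\ell)\to(K,\ell^*)\to(\ak,\ell^*)\to(\ak,\bar\ell).
\]
The variance is convex in the kernel, so $|\rho|\le\rho_0$ along the whole path. There are two types of segment.
\begin{enumerate}
\item[(a)] $\ell$ is fixed. Then $\Gamma(t,s)=\rho(s)\cdot\dot K(t,s)$, and we set $\Dd=[\dot K]_\theta$.
\item[(b)] $K$ is fixed. Then $\dot\Cc=0$ and $\Gamma(t,s)=\dot\rho(s)\cdot K(t,s)$, with $|\dot\rho|=|\dot\ell|e^{q/8}\le2$. We set $\Dd=\|\dot\ell\|_{L^2}^\beta$.
\end{enumerate}
In both cases $\Dd\le\Ee$. It suffices to bound \eqref{eq:lev} by $Cn^2\Dd$ when $\|\phi\|_\infty\le1$.

Let $f_t(s)=\dot\Cc(s,t)\ind_{s<t}$. In case (a), the Cauchy--Schwarz inequality and $0<\theta<\frac12$ give
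\begin{equation}\label{eq:ft}
\begin{aligned}
|f_t(s)|&\le\int_0^s|\dot K(t,u)|\,|K(s,u)|\,du+\int_0^s|K(t,u)|\,|\dot K(s,u)|\,du\\
&\le\Dd\,\frac{\sqrt{q(s)}}{(t-s)^{\theta}}+A\Dd\Big(\int_0^\infty\frac{r^{-2\theta}dr}{r+t-s}\Big)^{1/2}\lesssim\frac{\sqrt n\,\Dd}{(t-s)^\theta}.
\end{aligned}
\end{equation}

\subsubsection*{Removing the derivatives of the test function}

We condition on $W$, as in \cite{RT}. Let $\Sigma^2=M(\hat\rho^2)\ge(1-\rho_0^2)M_1$ and $\zeta=\Sigma^{-1}\int_0^1\hat\rho\,\sigma\,d\widehat W$. Given $W$, the variable $\zeta$ is standard Gaussian and $X_1-\Sigma\zeta$ is constant. By Gaussian regression, $Y(f)$ is a multiple of $\zeta$ plus a conditionally independent term. The slope $\partial_\zeta Y(f)$ is at most $M(f^2)^{1/2}$ in absolute value. Since $M(|f|)\le M_1^{1/2}M(f^2)^{1/2}$, we get
\begin{equation}\label{eq:Y}
|Y(f)|+|\partial_\zeta Y(f)|\le(1+\xi(f))\,(1+M_1^{1/2})\,M(f^2)^{1/2}.
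\end{equation}
For $P=Z_t$ or $P=Z_tY(L_t)$, integration by parts gives
\[
\EE[\phi^{(j)}(X_1)P\,|\,W]=\Sigma^{-j}\,\EE[\phi(X_1)(\zeta-\partial_\zeta)^jP\,|\,W].
\]
Put
\begin{gather*}
U_t=M(f_t^2)^{1/2}+\int_0^t|\Gamma(t,s)|\,\sigma_s\,ds,\\
\Xi_t=1+\xi(f_t)+\xi(L_t),\qquad\Theta=(1+|\zeta|^3)(1+M_1^{-1}).
\end{gather*}
We have $M(L_t^2)^{1/2}\le|\rho(t)|R_t$. By \eqref{eq:Y}, the expectations of the two terms in \eqref{eq:lev} are bounded, up to a constant, by
\begin{equation}\label{eq:terms}
\EE\big[\Xi_t\,\Theta\,M_1^{-1/2}U_t\,v_t\big]\qquad\text{and}\qquad|\rho(t)|\,\EE\big[\Xi_t^2\,\Theta\,M_1^{-1/2}U_t\,\sigma_tR_t\big].
\end{equation}

\subsubsection*{Removing the factor $\Xi_t$}

All moments of $\Theta$ and $M_1^{-1}$ are bounded, by \eqref{eq:mom}. For fixed $k$, the $L^k$ norms of $\sigma_t$ and $R_t$ are at most $e^{Cn}$. Also $\|U_t\|_k\le e^{Cn}\Dd$, by \eqref{eq:ft} in case (a) and by $|K|\le A2^{n/2}$ in case (b).

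By Lemma \ref{lem:self}, for any $C_1$ there is $C_2$ such that $\|\Xi_t^2\ind_{\Xi_t>C_2\sqrt n}\|_2\le e^{-C_1n}$. For $C_1$ large, the event $\{\Xi_t>C_2\sqrt n\}$ thus contributes at most $2^{-n}\Dd$ to \eqref{eq:terms}. Consequently \eqref{eq:lev} is $O(n\Jj+2^{-n}\Dd)$, where
\[
\Jj=\EE\Big[\Theta\,M_1^{-1/2}\int_0^1U_t\,\sigma_t(\sigma_t+R_t)\,dt\Big].
\]

\subsubsection*{Summation over scales}

Fix $\theta'\in(\theta,\theta_*)$. For a dyadic interval $I$, let $I^*$ be the union of $I$ and its left neighbour in $[0,1]$, if there is one. Split the integrals defining $U_t$ into the ranges $\delta/2<t-s\le\delta$, with $\delta=2^{-j}$ and $j\ge0$. This gives $U_t\lesssim\sum_IU_I\ind_I(t)$. The sum runs over all dyadic intervals, and for $|I|=\delta$,
\[
U_I=\sqrt n\,\Dd\,\delta^{-\theta}M(I^*)^{1/2}\ \text{ in case (a)},\qquad U_I=\delta^{-1/2}\int_{I^*}|\dot\rho(s)|\,\sigma_s\,ds\ \text{ in case (b)}.
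\]
By Lemma \ref{lem:scale},
\[
\Jj\lesssim\sqrt n\sum_\delta\delta^{\theta'}\cdot\delta\sum_{|I|=\delta}\nu_\delta^{-1/2}\|U_I\|_{2p_*}.
\]
In case (a), \eqref{eq:mom} gives $\Jj\lesssim n\,\Dd\sum_\delta\delta^{\theta'-\theta}\lesssim n\,\Dd$.

In case (b) we have two bounds on $U_I$. First, $U_I\lesssim M(I^*)^{1/2}$. Second, $|\dot\rho|\sigma=|\dot\ell|e^{V/2-q/8}$, so \eqref{eq:half} applies with $k=2p_*\le3$. With $e_I=\delta^{-1/2}\|\dot\ell\|_{L^2(I^*)}$, these give
\[
\nu_\delta^{-1/2}\|U_I\|_{2p_*}\lesssim1\wedge\big(\delta^{-\gamma^2/8}e_I\big)\le\delta^{-\beta\gamma^2/8}e_I^\beta\le\delta^{-\theta}e_I^\beta .
\]
By Jensen's inequality, $\delta\sum_{|I|=\delta}e_I^\beta\lesssim\Dd$. Hence $\Jj\lesssim\sqrt n\,\Dd$. This proves \eqref{eq:cut}.

\subsection{General kernels}

Let $K^{(n)}=K\ind_{t-u>2^{-n}}$, and let $X^{(n)}$ be the model with kernel $K^{(n)}$ and effective correlation $\ell$. Its correlation $\ell e^{q^{(n)}/8}$ is bounded by $\rho_0$ and converges pointwise to $\rho$.

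We have $X_1^{(n)}\to X_1$ in law. If $\rho=0$, this follows from the convergence of the masses. If $q$ is finite, it follows from Scheff\'e's lemma, which gives $v^{(n)}\to v$ in $L^1(dt\otimes\PP)$.

By \Hker, $[K^{(j+1)}-K^{(j)}]_\theta\lesssim2^{-j\theta}$. Hence \eqref{eq:cut} and lower semicontinuity give
\[
\tv(X_1,X_1^{(n)})\lesssim\sum_{j\ge n}j^22^{-j\theta}\lesssim n^22^{-n\theta}.
\]
The same holds for $\aX$. Cutting does not increase $[K-\ak]_\theta$, so one more use of \eqref{eq:cut} yields
\[
\tv(X_1,\aX_1)\lesssim n^2\big(2^{-n\theta}+\Ee\big).
\]
We take the smallest $n\ge1$ with $2^{-n\theta}\le\Ee$, or let $n\to\infty$ if $\Ee=0$.

\subsection{Several dates}

Let $t_0=0$ and $J_i=(t_{i-1},t_i]$, and let $\phi$ be a function of the increments of $X$ over the $J_i$. The computation of Appendix \ref{app:interp} is unchanged, except that a variable at a time in $J_i$ now acts on $\phi$ through $\partial_i$. Let $Z_t^i$ be the part of $Z_t$ coming from $s\in J_i$. For $t\in J_j$, the integrand in \eqref{eq:lev} becomes
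\[
\sum_iZ_t^i\,v_t\,(\partial_{ijj}\phi-\partial_{ij}\phi)+\sum_{i,l}Z_t^i\,\sigma_t\,Y(L_t\ind_{J_l})\,\partial_{ijl}\phi .
\]
We use one Gaussian variable $\zeta_i$ for each interval. Removing $\partial_i$ costs a factor $M(J_i)^{-1/2}$. For $f$ supported in $J_i$, \eqref{eq:Y} holds with $M(J_i)$ in place of $M_1$.

We obtain \eqref{eq:terms} with $M(J_j)^{-1/2}$ in place of $M_1^{-1/2}$, with $\Theta=(1+|\zeta|^3)(1+\sum_iM(J_i)^{-1})$, and with $\Xi_t$ built from the restrictions of $f_t$ and $L_t$ to the $J_i$. Inequality \eqref{eq:gain} holds with $I\cap J_j$ and $M(J_j)$ in place of $I$ and $M_1$. Each $M(J_i)$ has bounded negative moments by \eqref{eq:mom}, so the rest of the proof applies. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

One bounded test function serves for all the lower bounds. Let $\mathcal N$ be the standard normal distribution function and $\phi(x)=\mathcal N(x-\frac12)$. For $y\ge0$,
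\[
\psi(y):=\EE\phi\big(\sqrt y\,G-\tfrac y2\big)=\mathcal N\big(-\tfrac12\sqrt{y+1}\big),\qquad
\chi(y):=\EE\phi'\big(\sqrt y\,G-\tfrac y2\big)=\frac{e^{-(y+1)/8}}{\sqrt{2\pi(y+1)}} .
\]
Differentiating gives
\begin{equation}\label{eq:test}
\psi''(y)=-\tfrac14\chi'(y)\gtrsim e^{-y},\qquad\EE(\phi''-\phi''')\big(\sqrt y\,G-\tfrac y2\big)=-2\chi'(y)\gtrsim e^{-y}.
\end{equation}
When $\rho=\bar\rho=0$, the variable $X_1$ has the law of $\sqrt{M_1}\,G-M_1/2$. Hence
\begin{equation}\label{eq:sand}
|\EE\psi(M_1)-\EE\psi(\aM_1)|\le\tv(X_1,\aX_1)\le\tv(M_1,\aM_1).
\end{equation}

\subsubsection*{Proof of (i)}

Uniformly in $H$, we have $0\le K_H-\ak\lesssim r^{-1/2}\wedge\tau r^{-3/2}$. Theorem \ref{thm:M} then gives the upper bound.

For the lower bound take $H=0$ and $K'(r)=K_0(r\vee\frac\tau4)$, so that $\ak\le K'\le K_0$. Kahane's inequality, applied to $K_0\wedge N$ with $N\to\infty$, gives $\EE\psi(M_1^0)\ge\EE\psi(M_1')$.

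We interpolate from $\ak$ to $K'$. Each intermediate kernel lies between $\gamma(r+\tau)^{-1/2}$ and $K'$, and so satisfies \eqref{eq:two} with a constant depending only on $\gamma$. The upper bound there follows from \eqref{eq:cov} and $q\le\gamma^2\log(1/\tau)+C$. The lower bound follows from
\begin{equation}\label{eq:lowcov}
\Cc(r,r')\ge\gamma^2\int_\tau^r\frac{du}{u+r'-r+\tau}=\gamma^2\log\frac{r'+\tau}{r'-r+2\tau},\qquad\tfrac18\le r\le r'.
\end{equation}
On $[0,\frac\tau4]$ we have $K'-\ak\ge\gamma\tau^{-1/2}$. So \eqref{eq:Cdot} shows that $\dot\Cc\ge0$ everywhere, and that $\dot\Cc(s,s+\delta)\gtrsim\sqrt{\tau/\delta}$ for $s\ge\frac14$ and $\delta\ge\tau$. By \eqref{eq:interp}, \eqref{eq:test} and Proposition \ref{prop:lower} with $a=1$,
\[
\EE\psi(M_1')-\EE\psi(\aM_1)\gtrsim\int_\tau^{\delta_0}\sqrt{\tau/\delta}\ w(\delta)\,d\delta\gtrsim\sqrt\tau\,\Psi_\gamma(\tau).
\]
Here $\delta_0=\frac14$ if $\gamma^2\le\frac12$, and $\delta_0=2\tau$ otherwise. We conclude with \eqref{eq:sand}.

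\subsubsection*{Proof of (ii)}

We have $q(t)=\frac{\gamma^2}{2H}t^{2H}\ge\frac{\gamma^2}{2H}+\gamma^2\log t$, so $\|\ell\|_{L^2}\lesssim e^{-\gamma^2/(16H)}$. By Theorem \ref{thm:X}, setting $\rho$ to zero changes the law of $X_1^H$ by $O(e^{-c/H})$. We may therefore assume $\rho=0$ and use \eqref{eq:sand}.

Since $0\le K_0-K_H\le\gamma Hr^{-1/2}\log(1/r)$, Theorem \ref{thm:M} gives the upper bound. For the lower bound, interpolate from $K_H\wedge N$ to $K_0\wedge N$, with $N\ge4$. Their difference is non-negative, and at least $cH$ on $[\frac18,\frac14]$. Hence $\dot\Cc\ge0$, and $\dot\Cc\gtrsim H$ on $[\frac14,1]^2$. The derivative \eqref{eq:interp} is thus at least
\[
cH\,\EE\big[M([\tfrac14,1])^2e^{-M_1}\big].
\]
This expectation is bounded below, by Markov's inequality applied to $M_1$ and to $M([\frac14,1])^{-1}$. Letting $N\to\infty$ proves (ii).

\subsubsection*{Proof of (iii)}

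Fix $\epsilon>0$. For large $n$, let $\tau=2^{-n}$ and $\eta=\tau^\epsilon$. Consider the convolution kernel $K=(K^1,K^2)$ with components
\[
K^1(r)=\gamma r^{-1/2}\ind_{r>\tau},\qquad K^2(r)=\tau^{-1/2}\ind_{\tau<r\le2\tau}.
\]
It is cut at level $n$ with $A=2$. It also satisfies \eqref{eq:lowcov}, and hence \eqref{eq:two} with a larger constant. Let $X^\lambda$ be the model with correlation $(0,\lambda)$, $|\lambda|\le\eta$. We claim that
\begin{equation}\label{eq:claim}
\EE\phi(X_1^{-\eta})-\EE\phi(X_1^\eta)\gtrsim\tau^{\theta_*+\epsilon}\,n^{-3/2}.
\end{equation}
Apply \eqref{eq:lev} in the parameter $\lambda$. Here $U_t=Z_t=\int_0^tK^2(t-s)\sigma_s\,ds$ is non-negative and $W$-measurable. For $t$ in a dyadic interval $I$ of length $2\tau$, it is at most $M(I^*)^{1/2}$. By Lemma \ref{lem:scale}, $\Jj\lesssim\sqrt n\,\tau^{\theta'}$ for every $\theta'<\theta_*$. By \eqref{eq:terms} and the removal of $\Xi_t$, the second term of \eqref{eq:lev} is $O(\eta\,n^{3/2}\tau^{\theta'})$.

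For the first term, let $g=\phi'''-\phi''$ and $P=\int_0^1\sigma\,dW^2$, where $W^2$ is the second coordinate of $W$. Then
\[
X_1^\lambda=-\tfrac12M_1+\lambda P+\sqrt{(1-\lambda^2)M_1}\,\zeta .
\]
Since $\phi\in C_b^\infty$, we have $|\EE[\phi^{(j)}(X_1^\lambda)|W]|\lesssim(1+M_1)^{-j/2}$. Therefore
\begin{align*}
\big|\partial_\lambda\EE[g(X_1^\lambda)|W]\big|&=\big|P\,\EE[g'(X_1^\lambda)|W]-\lambda M_1\,\EE[g''(X_1^\lambda)|W]\big|\\
&\lesssim\big(1+|P|M_1^{-1/2}\big)M_1^{-1/2}.
\end{align*}
Lemma \ref{lem:self} applies to $|P|M_1^{-1/2}$. So replacing $\lambda$ by $0$ in the first term of \eqref{eq:lev} again costs $O(\eta\,n^{3/2}\tau^{\theta'})$. By \eqref{eq:test} and Proposition \ref{prop:lower} with $a=\frac12$,
\begin{align*}
-\frac d{d\lambda}\EE\phi(X_1^\lambda)&\ge c\iint K^2(t-s)\,\EE[\sigma_sv_te^{-M_1}]\,ds\,dt-C\eta\,n^{3/2}\tau^{\theta'}\\
&\ge c\,\tau^{\theta_*}n^{-3/2}-C\,n^{3/2}\tau^{\theta'+\epsilon}.
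\end{align*}
The last line uses the identity $\frac12-\frac38\gamma^2+\frac{\gamma^2}2(1-\gamma^{-2})_+^2=\theta_*$. Taking $\theta'>\theta_*-\epsilon$ and integrating over $\lambda$ proves \eqref{eq:claim}.

The model $X^{-\eta}$ has the same law as the model with kernel $\ak=(K^1,-K^2)$ and correlation $(0,\eta)$. Then $\bar\ell=\ell$ and $[K-\ak]_\theta\lesssim\tau^\theta$. Since $\epsilon$ is arbitrary, \eqref{eq:claim} excludes $\theta>\theta_*$.

Viewed with the common kernel $K$, the two models satisfy $\|\ell-\bar\ell\|_{L^2}\lesssim\tau^{\gamma^2/8}$, because $q(t)\ge\gamma^2\log(t/\tau)$. This excludes $\beta>8\theta_*/\gamma^2$. Finally, suppose that the bound held with some $\beta>1$. Subdividing $[-\eta,\eta]$ would show that the law of $X_1^\lambda$ does not depend on $\lambda$, contrary to \eqref{eq:claim}. \qed

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:BM}}\label{app:BM}

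We may assume $x\ge2$.

(i) The pair $(\max_{[0,x]}S,\ \max_{[0,x]}S-S_x)$ has density $\sqrt{2/\pi}\,x^{-3/2}(y+z)e^{-(y+z)^2/2x}$ on $\RR_+^2$. By Girsanov's theorem, the expectation equals
\[
\sqrt{2/\pi}\ x^{-3/2}e^{-\mu^2x/2}\iint_{\RR_+^2}e^{-(\alpha-\mu)y-\mu z}(y+z)\,e^{-(y+z)^2/2x}\,dy\,dz .
\]
The integral is $O(1)$ if $\mu>0$, and $O(x)$ if $\mu=0$.

(ii) If $\mu<0$, the functional in the exponential is bounded by an almost surely finite variable that does not depend on $x$. Otherwise, let
\[
E=\{\max\nolimits_{[0,x]}S\le1\}\ \text{ if }\mu=0,\qquad E=\{\max\nolimits_{[0,x]}S\le1,\ S_x\in[-1,0]\}\ \text{ if }\mu>0 .
\]
By Girsanov's theorem and Jensen's inequality, the expectation is at least a constant times
\[
e^{-\mu^2x/2}\,\PP(E)\,\exp\Big(-c\,\EE\Big[\int_0^xe^{S_u}du\,\Big|\,E\Big]\Big).
\]
The process $1-S$, killed at zero, has transition density
\[
p_u(y,z)=(2\pi u)^{-1/2}e^{-(y-z)^2/2u}\big(1-e^{-2yz/u}\big)\lesssim yz\,u^{-3/2}.
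\]
This gives $\PP(E)\gtrsim x^{-\kappa}$. Given the past up to time $u$, with $1-S_u=y$, the probability of $E$ is $O((1+y)(1+x-u)^{-\kappa})$. Hence
\[
\EE[\ind_Ee^{S_u}]\lesssim(1+x-u)^{-\kappa}\int_0^\infty p_u(1,y)(1+y)e^{-y}dy\lesssim(1+x-u)^{-\kappa}(1+u)^{-3/2}.
\]
The integral over $u\in[0,x]$ is $O(x^{-\kappa})$, so the conditional expectation is bounded. \qed

\subsection{Proof of Proposition \ref{prop:interp}}\label{app:interp}

Divide $[0,1]$ into cells $I_i=[ih,(i+1)h)$. Let $b_i$ be the increment of $B$ over $I_i$, and set
\[
V_i=\int_0^{ih}\Big(\frac1h\int_{I_i}K(t,u)\,dt\Big)\cdot dW_u,\qquad\Cc_{ij}=\EE[V_iV_j],\qquad hL_{ij}=\EE[b_iV_j].
\]
The $b_i$ are independent with variance $h$, and $L_{ij}=0$ unless $i<j$. All these covariances are $C^1$ in $\lambda$. Put
\[
v_i=\sigma_i^2=e^{V_i-\Cc_{ii}/2},\qquad X^h=\sum_i\big(\sigma_ib_i-\tfrac h2v_i\big),\qquad y_i=\partial_{V_i}X^h=\tfrac12\sigma_ib_i-\tfrac h2v_i .
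\]
Then $\partial_{V_i}y_i=y_i-\frac14\sigma_ib_i$. We use the finite-dimensional Gaussian interpolation formula, and add the derivative of the normalisations $\Cc_{ii}/2$. With all derivatives of $\phi$ evaluated at $X^h$,
\[
\frac d{d\lambda}\EE\phi(X^h)=\sum_{i<j}\EE\big[\phi''\,(\dot\Cc_{ij}y_i+h\dot L_{ij}\sigma_i)\,y_j\big]+\frac12\sum_i\dot\Cc_{ii}\,\EE\big[\phi''y_i^2-\tfrac14\phi'\sigma_ib_i\big].
\]
Integration by parts gives $\EE[\phi'\sigma_ib_i]=h\,\EE[\phi''\sigma_i(\sigma_i+\sum_{j>i}L_{ij}y_j)]$. The derivative therefore equals
\[
\sum_{i<j}\EE\Big[\phi''\,\Big(\dot\Cc_{ij}y_i+h\big(\dot L_{ij}-\tfrac18\dot\Cc_{ii}L_{ij}\big)\sigma_i\Big)y_j\Big]+\frac12\,\EE\Big[\phi''\sum_i\dot\Cc_{ii}\big(y_i^2-\tfrac h4v_i\big)\Big].
\]
In the last sum,
\[
4y_i^2-hv_i=v_i(b_i^2-h)-2hv_i^{3/2}b_i+h^2v_i^2 .
\]
The first two terms are martingale differences, so that sum is $O(\sqrt h)$ in $L^2$.

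The step functions $\dot\Cc_{ij}$, $\dot\Cc_{ii}$, $L_{ij}$ and $\dot L_{ij}$ are uniformly bounded. As $h\to0$, they converge in measure to $\dot\Cc(s,t)$, $\dot q(s)$, $L_s(t)$ and $\dot L_s(t)$. The step process $\sigma_i$ converges to $\sigma$ in every $L^k(dt\otimes\PP)$. Moreover, since $\rho=\ell e^{q/8}$,
\[
\dot L_s(t)-\tfrac18\dot q(s)L_s(t)=\Gamma(t,s).
\]
By the Burkholder--Davis--Gundy inequality, the derivative converges, boundedly in $\lambda$, to
\[
\EE\Big[\phi''(X_1)\int_0^1Z_t\,dY_t\Big].
\]
This is therefore the derivative of $\EE\phi(X_1)$. Finally, the Malliavin derivatives of $X_1$ satisfy
\[
\big(\rho(t)\cdot\mathbf D_t^W+\hat\rho(t)\mathbf D_t^{\widehat W}\big)X_1=\sigma_t+Y(L_t).
\]
The duality formula, applied to $\int_0^1Z_t\sigma_t\,dB_t$, gives \eqref{eq:lev}. \qed

\subsection{Proof of Corollary \ref{cor}}

(i) Write $r=t-u$. On $I_i\times I_j$ with $j<i$, we have $r\le\frac{i-j+1}N\le r+\frac2N$. On diagonal cells, $r<\frac1N$. Hence $0\le\ak\le K_H$, so $\ak$ satisfies \Hker, and
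\[
K_H-\ak\lesssim r^{-1/2}\wedge N^{-1}r^{-3/2}.
\]
It follows that $[K_H-\ak]_\theta\lesssim N^{-\theta}$. We apply Theorem \ref{thm:X} with a slightly larger $\theta$, which absorbs the logarithm.

(ii) We use Gaussian quadrature on a geometric grid, as in \cite{BB1}. We have
\[
K_H(r)=\int_0^\infty e^{-rx}\pi(dx),\qquad\pi(dx)=\frac{\gamma\,x^{-H-1/2}}{\Gamma(\frac12-H)}\,dx,
\]
where $\Gamma$ here is Euler's function. Uniformly in $H$, $\pi([0,2^k])\lesssim2^{k/2}$. Apply the $k$-point Gauss rule for $\pi$ on $[0,1]$ and on each $[2^i,2^{i+1}]$, $0\le i<k$, and discard $(2^k,\infty)$. This defines a kernel $\ak$ with $k(k+1)$ exponentials and positive weights.

The error of the Gauss rule for a function $f$ is $f^{(2k)}(x_0)\int P_k^2\,d\pi/(2k)!$. Here $x_0$ lies in the interval, and $P_k$ is the monic polynomial of degree $k$ with least $L^2(\pi)$ norm on it. For $f(x)=e^{-rx}$ on $[y,2y]$, the error is thus non-negative and at most
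\[
\frac{r^{2k}e^{-ry}}{(2k)!}\Big(\frac y2\Big)^{2k}\pi([y,2y])\le4^{-k}\pi([y,2y]).
\]
On $[0,1]$ it is non-negative and at most $4^{-k}\pi([0,1])$, since $r\le1$. The discarded part is at most $e^{-2^{k-1}r}K_H(r/2)$. Therefore
\[
0\le K_H(r)-\ak(r)\lesssim2^{-k}+r^{-1/2}e^{-2^{k-1}r}.
\]
For large $k$, the kernel $\ak$ satisfies \Hmon{} uniformly in $H$. Theorems \ref{thm:M} and \ref{thm:X} bound both errors by $Ce^{-ck}$. We take $k$ of order $\log(1/\epsilon)$. \qed

\end{document}
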